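\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bbern}{\mathbf b}
\newcommand{\avg}{\bar\varphi}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Boolean Berry--Esseen Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Maejima and Sakuma on the speed of convergence,
in L\'evy distance, in the Boolean central limit theorem.
The theorem says that a finite absolute moment of order $r$ yields the rate
$o(n^{-(r-2)/6})$ when $2<r<5$ and the rate $O(n^{-1/2})$ when $r\ge5$.
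We rewrite the definition of Boolean convolution as an exact identity for two classically
independent random variables, and apply it to one piecewise linear function.
No expansion of the Cauchy transform near the real axis is needed.
\end{abstract}


\section{Introduction}

This note concerns the Berry--Esseen problem for Boolean convolution $\uplus$.
The limit law in this setting is $\bbern=\frac12(\delta_{-1}+\delta_1)$.
Because of its atoms, convergence is measured in the L\'evy distance $L$.
Recall that $L(\nu,\nu')$ is the infimum of all $\varepsilon>0$ such that
\[
 \nu((-\infty,x-\varepsilon])-\varepsilon\le\nu'((-\infty,x])
 \le\nu((-\infty,x+\varepsilon])+\varepsilon\qquad(x\in\R).
\]
In particular, $L\le1$.

Fix a probability measure $\mu$ on $\R$ with mean $0$ and variance $1$, and set
\[
 \beta_r(\mu)=\int_\R|x|^r\,\mu(dx),\qquad \mu_n=D_{1/\sqrt n}\mu^{\uplus n},
\]
where $D_c$ is dilation by $c$.
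Speicher and Woroudi \cite{SW97} showed that $\mu_n\to\bbern$ weakly.

Our aim is a simpler proof of the main theorem of Maejima and Sakuma
\cite[Theorem~3.1]{MS26}, which is Theorem~\ref{thm:main} below.
We obtain all of its assertions from the inequality
\begin{equation}\label{eq:key}
 L(\mu_n,\bbern)\le88\Lambda_n^{1/3}+\frac{22}n,
 \qquad
 \Lambda_n=\int_\R x^2\min\Bigl\{1,\frac{|x|}{\sqrt n}\Bigr\}^3\mu(dx),
\end{equation}
which holds for every $n\ge1$ and requires no moment beyond the second.
It is also shown in \cite{MS26} that the exponents in the theorem are optimal,
and that a second moment alone gives no rate.
We do not revisit those separate results.

We briefly review the earlier work.
Arizmendi and Salazar \cite{AS18} obtained the rate $n^{-1/3}$ from a fourth moment,
by Chebyshev's inequality, and the rate $n^{-1/2}$ for bounded support.
Salazar \cite{Salazar22} reached $n^{-1/2}$ with a sixth moment.
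C\'ebron and Pan \cite{CP26} adapted Stein's method to the law $\bbern$ and proved,
with a fourth moment, the rate $n^{-1/2}$ in the Wasserstein distance $W_1$.
This transfers to $L$ only with a loss, through $L\le W_1^{1/2}$.
The proof in \cite{MS26} first bounds $L(\mu_n,\bbern)$ by the values of the reciprocal
Cauchy transform at two points close to the real axis.
It then expands the transform at these points with a second-order error,
after shifting them by a truncated third moment so that the first-order terms cancel.

Here the Cauchy transform serves only to verify an exact identity, Lemma~\ref{lem:identity}.
We test this identity with a function that vanishes on windows of radius $\varepsilon$
around $\pm1$. Once $\varepsilon$ is large enough, the first-order error is absorbed by the
main term, so there is nothing to cancel.
The two-point estimate, the expansion, the shift, and the separate treatment of
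$r\le4$ and $r>4$ all become unnecessary.

Several ideas come from elsewhere.
Lemma~\ref{lem:identity} describes the classical zero bias transform of $\mu_n$,
in the sense of Goldstein and Reinert \cite{GR97}, and is a Boolean counterpart of their
formula that replaces one summand.
Goldstein and Kemp \cite{GK24} use difference quotients and uniform interpolation
in a similar way in free probability.
Lemma~\ref{lem:windows} is a variant of \cite[Lemma~2]{AS18}, where the first two moments
are used to balance the masses near $\pm1$.
As in \cite{MS26}, we split $\mu$ at $\sqrt n/4$ and deduce the case $r>5$ from the case $r=5$.

The note is arranged as follows.
Section~\ref{sec:lemmas} contains the two lemmas, and Section~\ref{sec:upper} proves the theorem.
Apart from the definition and existence of $\uplus$, the only fact about Cauchy transforms
that we quote is that they determine probability measures.
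Independence always means classical independence.
We write $t_+=\max\{t,0\}$ and $\|Z\|_2=(\E Z^2)^{1/2}$.


\section{An exact identity and an estimate using windows}\label{sec:lemmas}

Let $X$ and $Y$ be independent random variables with laws $\mu_n$ and $D_{1/\sqrt n}\mu$.
Thus $\E Y=0$ and $n\E Y^2=1$.
For a real random variable $Z$ and $\operatorname{Im}z>0$, put
\[
 G_Z(z)=\E\frac1{z-Z},\qquad H_Z(z)=zG_Z(z)-1=\E\frac Z{z-Z}.
\]
By definition \cite{SW97}, Boolean convolution adds the functions $z-1/G(z)$,
and it commutes with dilations.
Hence $1/G_X=n/G_Y-(n-1)z$. Multiplying by $zG_XG_Y$ and rearranging, we get
\begin{equation}\label{eq:boolean}
 H_X(z)=H_Y(z)+(n-1)\,zG_X(z)H_Y(z).
\end{equation}
For a bounded Borel function $\varphi$ on $\R$, denote its average over a segment by
\[
 \avg(x,y)=\int_0^1\varphi\bigl(ux+(1-u)y\bigr)\,du.
\]

\begin{lemma}[Exact identity]\label{lem:identity}
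We have $\E X=0$ and $\E X^2=1$, and every bounded Borel function $\varphi$ satisfies
\begin{equation}\label{eq:identity}
 \E[X^2\avg(X,0)]=\E[Y^2\avg(Y,0)]+(n-1)\,\E[Y^2\avg(X,Y)].
\end{equation}
\end{lemma}
\begin{proof}
Since $\frac{x}{z-x}=\frac xz+\frac{x^2}{z(z-x)}$, we have
\begin{equation}\label{eq:centered}
 H_Z(z)=\E\frac{Z^2}{z(z-Z)}\qquad\text{whenever }\E Z=0.
\end{equation}

The values of $\E X$ and $\E X^2$ are well known; here is a check.
Let $z=it$ and $t\to\infty$.
Then $zG_X(z)\to1$, and $z^2H_Y(z)\to1/n$ by \eqref{eq:centered}.
So \eqref{eq:boolean} gives
\[
 \E\frac{t^2X^2}{t^2+X^2}+it\,\E\frac{t^2X}{t^2+X^2}=z^2H_X(z)\longrightarrow1.
\]
The real part yields $\E X^2=1$ by monotone convergence.
The imaginary part then yields $\E X=0$ by dominated convergence.

Each side of \eqref{eq:identity} is therefore the integral of $\varphi$ against a probability measure.
For $\varphi(s)=(z-s)^{-2}$ we have $\avg(x,y)=(z-x)^{-1}(z-y)^{-1}$.
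By \eqref{eq:centered} and independence, \eqref{eq:identity} for this $\varphi$ is exactly
\eqref{eq:boolean}.
Thus the Cauchy transforms of the two measures have the same derivative.
Both vanish at $i\infty$, so they are equal, and hence so are the measures.
\end{proof}

For $\varepsilon>0$, let $d_\varepsilon(x)$ be the distance from $x$ to the union of
$[-\frac12,\frac12]$ and the two windows $[\pm1-\varepsilon,\pm1+\varepsilon]$. Explicitly,
\begin{equation}\label{eq:d}
 d_\varepsilon(x)=
 \Bigl(\min\bigl\{|x|-\tfrac12,\ \bigl||x|-1\bigr|-\varepsilon\bigr\}\Bigr)_+ .
\end{equation}

\begin{lemma}[Window estimate]\label{lem:windows}
Let $Z$ have law $\nu$, with $\E Z=0$ and $\E Z^2=1$.
If $\E\,d_\varepsilon(Z)^2\le\varepsilon^3$, then $L(\nu,\bbern)\le11\varepsilon$.
\end{lemma}
\begin{proof}
As $L\le1$, we may assume $\varepsilon\le1/4$.
Note that $(|x|-1)_+\le\varepsilon+d_\varepsilon(x)$.
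Using $\E Z^2=1$ and then the Cauchy--Schwarz inequality, we find
\begin{equation}\label{eq:balance}
 \E(1-Z^2)_+=\E(Z^2-1)_+
 \le\bigl\||Z|+1\bigr\|_2\,\bigl\|\varepsilon+d_\varepsilon(Z)\bigr\|_2
 \le2(\varepsilon+\varepsilon^{3/2})\le3\varepsilon.
\end{equation}

Let $S=1$ if $Z\ge0$, and $S=-1$ otherwise.
Then $|Z-S|=\bigl||Z|-1\bigr|\le|Z^2-1|$, so $|\E S|=|\E(S-Z)|\le6\varepsilon$ by \eqref{eq:balance}.
Hence the distribution functions of $S$ and $\bbern$ differ by at most $3\varepsilon$.

If $|Z-S|>2\varepsilon$ and $|Z|\ge3/4$, then $d_\varepsilon(Z)\ge\varepsilon$ by \eqref{eq:d}.
Markov's inequality and \eqref{eq:balance} therefore give
\[
 \Prob(|Z-S|>2\varepsilon)
 \le\Prob\bigl(1-Z^2>\tfrac7{16}\bigr)+\Prob\bigl(d_\varepsilon(Z)\ge\varepsilon\bigr)
 \le\tfrac{48}7\varepsilon+\varepsilon\le8\varepsilon.
\]
Together, these two facts show that
$\Prob(Z\le x-2\varepsilon)-11\varepsilon\le\bbern((-\infty,x])\le\Prob(Z\le x+2\varepsilon)+11\varepsilon$
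for all $x$.
\end{proof}


\section{Upper bounds from absolute moments}\label{sec:upper}

\begin{theorem}[Maejima--Sakuma, with an explicit constant]\label{thm:main}
Let $\mu$ have mean $0$ and variance $1$, and let $\beta_r(\mu)<\infty$ for some $r>2$.
Then, for all $n\ge1$,
\begin{align}
 L(\mu_n,\bbern)&\le110\,\beta_r(\mu)^{1/3}n^{-(r-2)/6}&&\text{if }2<r\le5,\label{eq:small-r}\\
 L(\mu_n,\bbern)&\le110\,\beta_r(\mu)^{1/(r-2)}n^{-1/2}&&\text{if }r\ge5.\label{eq:large-r}
\end{align}
If $2<r<5$, then in addition $L(\mu_n,\bbern)=o(n^{-(r-2)/6})$ as $n\to\infty$.
\end{theorem}

\begin{proof}
The first two steps prove \eqref{eq:key}.

\smallskip\noindent
\emph{Step 1: The test function.}
Put
\[
 \varepsilon=8\Lambda_n^{1/3}+\frac2n,\qquad d=d_\varepsilon,\qquad
 f(x)=\operatorname{sgn}(x^3-x)\,d(x).
\]
Since $d$ vanishes near $0$ and $\pm1$, the function $f$ is continuous and piecewise linear,
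with slopes $0$ and $\pm1$.
Let $\varphi=f'$, with the value $0$ at the finitely many corners of $f$.
Then $|\varphi|\le1$, $\varphi=0$ on $[-\frac12,\frac12]$, and
\[
 \avg(x,y)=\frac{f(x)-f(y)}{x-y}\qquad(x\ne y).
\]
By independence, $\E\,\avg(X,0)=n\E[Y^2\avg(X,0)]$.
Subtracting this from \eqref{eq:identity} gives
\begin{equation}\label{eq:tested}
 \E[(X^2-1)\avg(X,0)]=\E[Y^2R(X,Y)],
\end{equation}
where $R(x,y)=\avg(y,0)+(n-1)\avg(x,y)-n\avg(x,0)$.

\smallskip\noindent
\emph{Step 2: From the identity to the L\'evy distance.}
We start with the left side of \eqref{eq:tested}.
If $d(x)>0$, then $|x-1/x|\ge\bigl||x|-1\bigr|\ge\varepsilon+d(x)$ by \eqref{eq:d}, and so
\begin{equation}\label{eq:left}
 (x^2-1)\avg(x,0)=\Bigl|x-\frac1x\Bigr|\,d(x)\ge\varepsilon d(x)+d(x)^2.
\end{equation}
If $d(x)=0$, the first and last expressions in \eqref{eq:left} both vanish.

For the right side, write $v=\min\{1,|y|\}$. We claim that
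\begin{equation}\label{eq:right}
 |R(x,y)|\le(8nv+2)\,d(x)+128nv^3\qquad(x,y\in\R).
\end{equation}
If $|y|>1/4$, this follows from $|R|\le2n$.
If $|y|\le1/4$ and $|x|\le1/2$, then $R(x,y)=0$.
If $|y|\le1/4$ and $|x|>1/2$, then $f(y)=\avg(y,0)=0$ and $|x-y|\ge1/4$, whence
\[
 |R(x,y)|=d(x)\left|\frac{n-1}{x-y}-\frac nx\right|
 =d(x)\left|\frac{(n-1)y}{x(x-y)}-\frac1x\right|\le(8nv+2)\,d(x).
\]

Now let $V=\min\{1,|Y|\}$, so that $n\E[Y^2V^3]=\Lambda_n$.
The weight $nY^2$ has mean one, so Jensen's inequality gives $n\E[Y^2V]\le\Lambda_n^{1/3}$.
Insert \eqref{eq:left} and \eqref{eq:right} into \eqref{eq:tested} and use independence:
\[
 \varepsilon\,\E\,d(X)+\E\,d(X)^2
 \le\Bigl(8\Lambda_n^{1/3}+\frac2n\Bigr)\E\,d(X)+128\Lambda_n.
\]
The terms containing $\E\,d(X)$ are finite, since $d(x)\le|x|$, and they are equal by the
choice of $\varepsilon$.
Thus $\E\,d(X)^2\le128\Lambda_n\le\varepsilon^3$.
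Lemma~\ref{lem:windows} gives $L(\mu_n,\bbern)\le11\varepsilon$, which is \eqref{eq:key}.

\smallskip\noindent
\emph{Step 3: From \eqref{eq:key} to the rates.}
Let $2<r\le5$. Since $\min\{1,t\}^3$ is at most $t^{r-2}$ and at most $t^3$ for $t\ge0$,
\begin{equation}\label{eq:moment}
 n^{(r-2)/2}\Lambda_n\le\int_\R\min\bigl\{|x|^r,\ n^{-(5-r)/2}|x|^5\bigr\}\,\mu(dx)\le\beta_r(\mu).
\end{equation}
Also $\beta_r(\mu)\ge1$ by Jensen's inequality, so $1/n\le\beta_r(\mu)^{1/3}n^{-(r-2)/6}$.
Hence \eqref{eq:key} implies \eqref{eq:small-r}.
If $r<5$, the integral in \eqref{eq:moment} tends to $0$ by dominated convergence,
and \eqref{eq:key} gives $L(\mu_n,\bbern)=o(n^{-(r-2)/6})$.
Finally, let $r\ge5$.
Lyapunov's inequality for the probability measure $x^2\mu(dx)$, with exponents $3\le r-2$,
reads $\beta_5(\mu)^{1/3}\le\beta_r(\mu)^{1/(r-2)}$.
So \eqref{eq:large-r} follows from the case $r=5$ of \eqref{eq:small-r}.
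\end{proof}


\end{document}
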